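\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{stmaryrd, mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\crr}{\mathrm{cr}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\md}{md}

\title{The mass formula for Finsler currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

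\begin{document}

\begin{abstract}
The main theorem of Basso's article \emph{Finsler currents} identifies the
\(\bL^\sigma\)-mass of a rectifiable current with a Finsler volume. We show
that this is false as stated: it fails for a parallelogram in
\(\ell_\infty^3\), and it holds in all spaces exactly when the unit ball of
\(\sigma\) is a parallelotope. If test maps are measured only on the set where
they are used, the formula is true for every norm \(\sigma\) and every complete
metric space, and we give a short proof of this. The application to Finsler
manifolds remains valid, but the circumscribed Riemannian volume density is not
extendibly convex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In this article, we correct the mass formula for Finsler currents and give a
short proof of the corrected statement (see Theorem~\ref{thm:main} below).
Ambrosio and Kirchheim \cite[Theorem~9.5]{AK} showed that the mass of a
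rectifiable metric current is its mass* volume, counted with multiplicity.
Basso \cite{Basso} attached a mass measure \(\norm{T}_{\bL^\sigma}\) to every
norm \(\sigma\) on \(\R^n\), the supremum norm giving the usual one. His main
result \cite[Theorems~1.5 and~5.1]{Basso} asserts that
\begin{equation}\label{eq:claim}
\norm{T}_{\bL^\sigma}=\abs{\theta}\,\mu^\sigma_S
\end{equation}
for every rectifiable \(n\)-current \(T\) in a complete metric space. Here
\(\theta\) is the multiplicity of \(T\), and \(\mu_S^\sigma\) is a Finsler
volume on a rectifiable set \(S\) carrying \(T\). All our references to
\cite{Basso} are to the arXiv version.

We do not prove \eqref{eq:claim} in this generality, because it is false; see
Theorem~\ref{thm:sharp}. Its left-hand side depends on the space surrounding
\(S\), while its right-hand side does not. We remove this dependence by one
change in the definition of mass, and then obtain the formula with no further
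hypotheses. The same proof gives \eqref{eq:claim} itself for every \(\sigma\)
for which it is true in all spaces.

\subsection{Definition of the intrinsic mass}
Throughout, \((X,d)\) is a complete metric space, \(n\geq1\), and \(\sigma\) is
a norm on \(\R^n\) with closed unit ball \(B_\sigma\). If \(u\) maps a subset
of \(X\) to \((\R^n,\sigma)\), then \(\bL^\sigma(u)\) denotes its Lipschitz
constant on that subset. We write \(\bL^2\) when \(\sigma\) is the Euclidean
norm \(\abs{\,\cdot\,}\).

The \(\bL^\sigma\)-currents of \cite{Basso} are the same functionals as the
\(n\)-currents of \cite{AK}, and \(\norm{T}_{\bL^\sigma}\) is the least finite
Borel measure \(\mu\) with
\begin{equation}\label{eq:ambient}
\abs{T(\one_A,\pi)}\leq \bL^\sigma(\pi)^n\,\mu(A)
\end{equation}
for all Borel sets \(A\subset X\) and all Lipschitz maps
\(\pi\colon X\to\R^n\); see Section~\ref{sec:basic}. The left-hand side of
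\eqref{eq:ambient} depends only on \(\pi|_A\). We require the same of the
right-hand side.

\begin{definition}
The \emph{intrinsic \(\bL^\sigma\)-mass} of an \(n\)-current \(T\) is the least
finite Borel measure \(\mu\) on \(X\) with
\begin{equation}\label{eq:intrinsic}
\abs{T(\one_A,\pi)}\leq \bL^\sigma(\pi|_A)^n\,\mu(A)
\end{equation}
for all Borel sets \(A\subset X\) and all Lipschitz maps
\(\pi\colon X\to\R^n\).
\end{definition}

We use this notion only for rectifiable currents, where the existence of a
least measure is part of our theorem.

\subsection{Rectifiable \(\bL^\sigma\)-currents}
An \(n\)-current \(T\) is \emph{rectifiable} if \(\norm{T}_{\bL^\sigma}\) is
absolutely continuous with respect to \(\Haus^n\) and is concentrated on a
countably \(\Haus^n\)-rectifiable set \(S\). As in \cite{Basso}, we fix a
\emph{bi-Lipschitz parametrization} of \(S\). This is a countable family of
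bi-Lipschitz embeddings \(\varphi_i\colon K_i\to X\) of compact sets
\(K_i\subset\R^n\), called charts, whose images are disjoint and exhaust \(S\)
up to an \(\Haus^n\)-null set; see \cite[Lemma~4]{Kirchheim}. For a seminorm
\(s\) on \(\R^n\) let
\begin{equation}\label{eq:jacobian}
\J^\sigma(s)=\max\big\{\abs{\det F} : F\in\R^{n\times n},\
\sigma\circ F\leq s\big\}.
\end{equation}
This is the Jacobian used in \cite{Basso}, since
\(\abs{\det F}=\Leb^n(B_\sigma)/\Leb^n(F^{-1}(B_\sigma))\). For Euclidean
\(\sigma\) it is the circumscribed Riemannian Jacobian \(\J^{\crr}\). With
\(\md\) denoting the metric differential, the associated Finsler volume is
\[
\mu_S^\sigma(A)=\sum_i\int_{\varphi_i^{-1}(A)}\J^\sigma(\md_p\varphi_i)\,dp.
\]
The multiplicity \(\theta\) is defined after Lemma~\ref{lem:rep}. Our main
result reads as follows.

\begin{theorem}\label{thm:main}
Let \(\sigma\) be any norm on \(\R^n\), and let \(T\) be a rectifiable
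\(n\)-current in a complete metric space \(X\), with \(S\) and \(\theta\) as
above.
\begin{enumerate}
\item The intrinsic \(\bL^\sigma\)-mass of \(T\) is equal to
\(\abs{\theta}\,\mu_S^\sigma\).
\item Let \(\lambda\geq1\) be such that every Lipschitz map \(u\) from a subset
of \(X\) to \(\R^n\) has an extension \(\tilde u\colon X\to\R^n\) with
\(\bL^\sigma(\tilde u)\leq\lambda\,\bL^\sigma(u)\). Then
\[
\norm{T}_{\bL^\sigma}\leq\abs{\theta}\,\mu_S^\sigma
\leq\lambda^n\,\norm{T}_{\bL^\sigma}.
\]
\end{enumerate}
\end{theorem}

Real-valued Lipschitz functions extend with the same constant by McShane's
theorem. Working coordinatewise, we see that some finite \(\lambda\) is always
available, and that \(\lambda=1\) is available if \(B_\sigma\) is a
parallelotope. By Kirszbraun's theorem we may also take \(\lambda=1\) if
\(\sigma\) is Euclidean and \(X\) is a subset of a Hilbert space. So
\eqref{eq:claim} holds in these two cases. In general it does not.

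\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item There is a parallelogram \(S\subset\ell_\infty^3\) whose current of
integration \(T\) satisfies \(\norm{T}_{\bL^2}=\frac34\,\mu_S^{\crr}\).
\item Formula \eqref{eq:claim} holds for all rectifiable \(n\)-currents in all
complete metric spaces if and only if \(B_\sigma\) is a parallelotope. For any
other \(\sigma\), it fails in a normed space of dimension \(n+1\).
\end{enumerate}
\end{theorem}

The argument in \cite[Section~5]{Basso} follows Z\"ust's treatment of mass* in
\cite[Lemma~2.5]{Zust}. It first computes the mass in an \(n\)-dimensional
normed space. It then cuts \(S\) into pieces that are \(L\)-bi-Lipschitz to
subsets of such spaces, compares masses and Jacobians on each piece, and lets
\(L\to1\). The step that fails is the lower bound in the comparison of masses
in \cite[Section~5.2]{Basso}, which needs a test map on a piece to extend to
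\(X\) with the same Lipschitz constant.

Our proof of Theorem~\ref{thm:main} needs no model case, no almost isometric
charts and no comparison of masses between different spaces. We keep the given
charts, test \(T\) against the maps \(F\circ\varphi_i^{-1}\) with \(F\) a
rational matrix, and differentiate. The sets on which we test are a one-sided
version of those used for the area formula by Federer \cite[3.2.2]{Federer} and
Kirchheim \cite[Lemma~4]{Kirchheim}. Viewing mass as a supremum over test maps
goes back to \cite[Proposition~2.7]{AK}. Weighted volumes such as
\(\abs{\theta}\,\mu_S^\sigma\) are studied under the name Finsler mass in
\cite{BCS, Zust}.

\subsection{Applications to Finsler volumes}
Two consequences of \eqref{eq:claim} are drawn in \cite{Basso}. The first,
\cite[Proposition~1.6]{Basso}, concerns the fundamental class of a Finsler
manifold. It is correct with the original definition of mass, being a special
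case of the next result.

\begin{proposition}\label{prop:manifold}
Let \(M\) be a closed connected smooth \(n\)-manifold with a continuous Finsler
structure \(\Phi\) and induced distance \(d_\Phi\). Then \eqref{eq:claim} holds
for every \(\sigma\) and every rectifiable \(n\)-current in \((M,d_\Phi)\).
\end{proposition}

The second, \cite[Theorem~1.8]{Basso}, states that the circumscribed Riemannian
volume density of a finite-dimensional normed space \(X\) extends to a norm on
\(\Lambda^nX\). This is false, and the reason also shows that \eqref{eq:claim}
cannot be repaired by replacing \(\bL^2\) with some other seminorm.

\begin{proposition}\label{prop:nonconvex}
Let \(X=\ell^3_\infty\). The circumscribed Riemannian \(2\)-volume density of
\(X\) is not extendibly convex. Moreover, there is no seminorm \(\bL\) on
\(\Lip(X,\R^2)\) such that every embedded polyhedral disc \(S\subset X\)
defines an \(\bL\)-current with mass measure \(\mu_S^{\crr}\).
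\end{proposition}

\section{Basic properties of \(\bL^\sigma\)-currents}\label{sec:basic}

For a seminorm \(\bL\) on \(\Lip(X,\R^n)\), the mass axiom of \cite{Basso} asks
for a finite Borel measure \(\mu\) with
\begin{equation}\label{eq:axiom}
\abs{T(f,\pi)}\leq\bL(\pi)^n\int_X\abs{f}\,d\mu
\end{equation}
for all bounded Lipschitz \(f\) and all Lipschitz \(\pi\). The least such
measure is \(\norm{T}_{\bL}\). The other axioms are multilinearity, locality,
and continuity under pointwise convergence of \(\pi\) with \(\bL(\pi)\)
bounded. Now \(\bL^\sigma(\pi)\) is comparable to the largest Lipschitz
constant of a coordinate of \(\pi\), and the coordinates can be rescaled
separately. Hence the \(\bL^\sigma\)-currents are the \(n\)-currents of
\cite{AK}, and \(\norm{T}_{\bL^\sigma}\) is comparable to the usual mass
\(\norm{T}\).

By \cite[Section~2]{AK}, \(T(\,\cdot\,,\pi)\) extends to bounded Borel
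functions, as integration against the finite signed measure
\(A\mapsto T(\one_A,\pi)\). Bounded Lipschitz functions are dense in
\(L^1(\mu+\norm{T})\), so \eqref{eq:axiom} for \(\bL=\bL^\sigma\) is equivalent
to \eqref{eq:ambient}. Besides restrictions and push-forwards, we use two
standard facts.
\begin{enumerate}
\item[(A)] If a coordinate of \(\pi\) is constant on the Borel set \(A\), then
\(T(\one_A,\pi)=0\) \cite[Theorem~3.5]{AK}. By multilinearity,
\(T(\one_A,\pi)\) therefore depends only on \(\pi|_A\).
\item[(B)] If \(R\) is an \(n\)-current in \(\R^n\) with \(\norm{R}\ll\Leb^n\),
then there is \(h\in L^1(\R^n)\) such that \(R(f,g)=\int hf\det Dg\,d\Leb^n\)
for all \((f,g)\) \cite[Theorem~3.8]{AK}.
\end{enumerate}
They yield the usual description of a rectifiable current in charts; compare
\cite[Theorem~4.5]{AK}. The derivative of a Lipschitz map on \(K_i\) is
understood to be that of any Lipschitz extension to \(\R^n\). This is
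unambiguous almost everywhere on \(K_i\).

\begin{lemma}\label{lem:rep}
Let \(T\) be rectifiable, with charts \((K_i,\varphi_i)\). There are Borel
functions \(\theta_i\in L^1(K_i)\) such that
\begin{equation}\label{eq:rep}
T(\one_A,\pi)=\sum_i\int_{\varphi_i^{-1}(A)}
\theta_i(p)\det D_p(\pi\circ\varphi_i)\,dp
\end{equation}
for all Borel sets \(A\subset X\) and all Lipschitz maps
\(\pi\colon X\to\R^n\).
\end{lemma}

\begin{proof}
Let \(\psi_i\colon X\to\R^n\) be a Lipschitz extension of \(\varphi_i^{-1}\),
and put \(R=\psi_{i\#}(T\on\varphi_i(K_i))\). If \(N\subset\R^n\) is a Borel
null set, then
\[
\norm{R}(N)\leq\Lip(\psi_i)^n\,\norm{T}\big(\varphi_i(K_i\cap N)\big)=0.
\]
So (B) applies; call the resulting function \(\theta_i\). Let \(g\) be a
Lipschitz extension of \(\pi\circ\varphi_i\) to \(\R^n\). Since
\(\pi=g\circ\psi_i\) on \(\varphi_i(K_i)\), (A) gives
\[
T(\one_{\varphi_i(E)},\pi)=R(\one_E,g)=\int_E\theta_i\det Dg\,d\Leb^n
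\]
for Borel \(E\subset K_i\). Take \(E=\varphi_i^{-1}(A)\) and sum over \(i\).
\end{proof}

The \emph{multiplicity} of \(T\) is the function \(\theta\) that equals
\(\theta_i\circ\varphi_i^{-1}\) on \(\varphi_i(K_i)\) and vanishes elsewhere.

\section{Jacobians and derivatives}

\subsection{Jacobians}
Let \(s\) be a norm on \(\R^n\). We write \(F\prec s\) if \(\sigma(Fv)<s(v)\)
for all \(v\neq0\). This is an open condition on \(F\), and it holds for \(tF\)
whenever \(\sigma\circ F\leq s\) and \(0<t<1\). Hence
\begin{equation}\label{eq:rational}
\J^\sigma(s)=\sup\big\{\abs{\det F} : F\in\mathbb{Q}^{n\times n},\
F\prec s\big\}.
\end{equation}

\subsection{Metric differentials}
Let \(\varphi\colon K\to X\) be a chart. By Kirchheim's theorem
\cite[Theorem~2]{Kirchheim}, for almost every \(p\in K\) there is a seminorm
\(\md_p\varphi\) on \(\R^n\) with
\begin{equation}\label{eq:md}
d(\varphi(q),\varphi(p))=\md_p\varphi(q-p)+o(\abs{q-p})
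\qquad\text{as } K\ni q\to p.
\end{equation}
If \(p\) is a density point of a set \(E\subset K\), then every unit vector is
a limit of vectors \((q-p)/\abs{q-p}\) with \(E\ni q\to p\). In particular, as
\(\varphi\) is bi-Lipschitz, \(\md_p\varphi\) is a norm for almost every \(p\).

\subsection{Derivatives of measures}
Let \(\mu\) be a finite Borel measure on \(X\). By Lebesgue's differentiation
theorem, the limit
\[
m_\mu(p)=\lim_{r\to0}
\frac{\mu\big(\varphi(K\cap B(p,r))\big)}{\Leb^n(B(p,r))}
\]
exists almost everywhere, and
\begin{equation}\label{eq:lebesgue}
\int_{\varphi^{-1}(A)}m_\mu(p)\,dp\leq\mu\big(A\cap\varphi(K)\big)
\end{equation}
for all Borel sets \(A\subset X\). Since the charts have disjoint images, we
can therefore bound \(\mu\) from below by bounding \(m_\mu\) from below in each
chart.

\section{Volumes of rectifiable \(\bL^\sigma\)-currents}

\subsection{Metric spaces}
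We now prove the mass formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(\rho=\abs{\theta}\,\mu_S^\sigma\).

\emph{The measure \(\rho\) satisfies \eqref{eq:intrinsic}.}
Fix \(A\) and \(\pi\), and let \(\ell=\bL^\sigma(\pi|_A)\). For
\(p,q\in E=\varphi_i^{-1}(A)\) we have
\[
\sigma\big(\pi(\varphi_i(q))-\pi(\varphi_i(p))\big)
\leq\ell\, d(\varphi_i(q),\varphi_i(p)).
\]
Differentiating at density points of \(E\) gives
\(\sigma\circ D_p(\pi\circ\varphi_i)\leq\ell\md_p\varphi_i\), and hence
\[
\abs{\det D_p(\pi\circ\varphi_i)}\leq\ell^n\,\J^\sigma(\md_p\varphi_i)
\]
for almost every \(p\in E\). By \eqref{eq:rep},
\(\abs{T(\one_A,\pi)}\leq\ell^n\rho(A)\).

\emph{Every finite measure \(\mu\) satisfying \eqref{eq:intrinsic} dominates
\(\rho\).} Fix a chart \((K,\varphi)=(K_i,\varphi_i)\) and a Lipschitz
extension \(\psi\colon X\to\R^n\) of \(\varphi^{-1}\). For a rational matrix
\(F\) and an integer \(k\geq1\), let \(E_{F,k}\) be the closed set of all
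\(p\in K\) such that
\[
\sigma(F(q-p))\leq d(\varphi(q),\varphi(p))
\qquad\text{for all } q\in K \text{ with } \abs{q-p}<1/k.
\]
If \(E=E_{F,k}\cap B(p,r)\) and \(2r<1/k\), then
\(\bL^\sigma(F\circ\psi|_{\varphi(E)})\leq1\). So \eqref{eq:rep} and
\eqref{eq:intrinsic} give
\[
\abs{\det F}\,\Big\lvert\int_E\theta_i\,d\Leb^n\Big\rvert
=\abs{T(\one_{\varphi(E)},F\circ\psi)}
\leq\mu\big(\varphi(K\cap B(p,r))\big).
\]
Dividing by \(\Leb^n(B(p,r))\) and letting \(r\to0\), we obtain
\[
\abs{\det F}\,\abs{\theta_i(p)}\leq m_\mu(p)
\qquad\text{for almost every } p\in E_{F,k}.
\]
There are countably many pairs \((F,k)\), so one exceptional null set serves
for all of them. If \(F\prec\md_p\varphi\), then
\(\md_p\varphi-\sigma\circ F\) has a positive minimum on the unit sphere, and
\eqref{eq:md} shows that \(p\in E_{F,k}\) for some \(k\). Thus
\eqref{eq:rational} yields
\[
\abs{\theta_i(p)}\,\J^\sigma(\md_p\varphi)\leq m_\mu(p)
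\qquad\text{for almost every } p\in K.
\]
By \eqref{eq:lebesgue}, \(\rho\leq\mu\).

\emph{Conclusion.} Let \(\lambda\) be as in (2). Given \(A\) and \(\pi\),
extend \(\pi|_A\) to \(\tilde\pi\) with
\(\bL^\sigma(\tilde\pi)\leq\lambda\,\bL^\sigma(\pi|_A)\). By (A),
\(T(\one_A,\pi)=T(\one_A,\tilde\pi)\). It follows that
\(\lambda^n\norm{T}_{\bL^\sigma}\) satisfies \eqref{eq:intrinsic}, and so
\(\rho\leq\lambda^n\norm{T}_{\bL^\sigma}\). Since some finite \(\lambda\) is
always available, \(\rho\) is finite, and (1) is proved. Finally,
\eqref{eq:intrinsic} implies \eqref{eq:ambient}, so
\(\norm{T}_{\bL^\sigma}\leq\rho\).
\end{proof}

\subsection{Normed spaces}
In a finite-dimensional normed space \(X\), the original mass can also be
computed exactly. For a linear map \(G\colon\R^n\to X\) let
\[
\J_X^\sigma(G)=\max\big\{\abs{\det(PG)} :
P\colon X\to\R^n\text{ linear},\ \bL^\sigma(P)\leq1\big\}.
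\]
Clearly \(\J_X^\sigma(G)\leq\J^\sigma(\norm{G\,\cdot\,}_X)\). The difference
between the two is that \(P\) must be a contraction on all of \(X\), and not
only on the image of \(G\).

\begin{proposition}\label{prop:normed}
If \(T\) is a rectifiable \(n\)-current in a finite-dimensional normed space
\(X\), then for every Borel set \(A\subset X\),
\[
\norm{T}_{\bL^\sigma}(A)=\sum_i\int_{\varphi_i^{-1}(A)}
\abs{\theta_i(p)}\,\J_X^\sigma(D_p\varphi_i)\,dp.
\]
\end{proposition}

\begin{proof}
The right-hand side defines a measure \(\nu\leq\abs{\theta}\,\mu_S^\sigma\),
which is therefore finite. Let \(\bL^\sigma(\pi)\leq1\). If \(\pi\) is smooth,
then \(\bL^\sigma(D_x\pi)\leq1\) for every \(x\in X\). So \eqref{eq:rep} and
the chain rule give \(\abs{T(f,\pi)}\leq\int\abs{f}\,d\nu\). Mollification does
not increase \(\bL^\sigma\), so by the continuity axiom this inequality holds
without the smoothness assumption. Hence \(\norm{T}_{\bL^\sigma}\leq\nu\).

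Conversely, let \(\mu=\norm{T}_{\bL^\sigma}\), and let \(P\) be linear with
\(\bL^\sigma(P)\leq1\). Apply \eqref{eq:ambient} to \(\pi=P\) and
\(A=\varphi_i(K_i\cap B(p,r))\), and differentiate as before. This gives
\(\abs{\theta_i(p)\det(PD_p\varphi_i)}\leq m_\mu(p)\) almost everywhere. Take
the supremum over a countable dense set of such \(P\) and use
\eqref{eq:lebesgue}.
\end{proof}

In particular, let \(G\) be injective, \(Q=[0,1]^n\), \(S=G(Q)\) and
\(T=G_\#\bb{Q}\). With the single chart \((Q,G)\) we have \(\theta=1\) on
\(S\), and
\begin{equation}\label{eq:flat}
\norm{T}_{\bL^\sigma}
=\frac{\J^\sigma_X(G)}{\J^\sigma(\norm{G\,\cdot\,}_X)}\;\mu_S^\sigma.
\end{equation}

\section{Proof of the remaining results}

We use an elementary fact. An origin-symmetric convex polygon with at most
\(N\) vertices that lies in the Euclidean unit disc has area at most
\(\frac N2\sin\frac{2\pi}N\). To see this, cut it into triangles at the origin
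and use the concavity of the sine on \([0,\pi]\). The bound is \(2\) for
\(N=4\) and \(3\sqrt3/2\) for \(N=6\).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Let \(X=\ell_\infty^3\), let \(\sigma\) be the Euclidean norm on \(\R^2\),
and put
\[
G(p_1,p_2)=(p_1,\,p_2-p_1,\,-p_2).
\]
The image of \(G\) is the familiar example of a plane that is not the range of
a projection of norm one. The unit ball of \(s=\norm{G\,\cdot\,}_X\) is the
hexagon with vertices \(\pm(1,0)\), \(\pm(0,1)\), \(\pm(1,1)\), which has area
\(3\). If \(F\) maps it into the unit disc, then
\(3\abs{\det F}\leq3\sqrt3/2\). Equality is attained when the columns of \(F\)
are unit vectors at angle \(2\pi/3\). Thus
\begin{equation}\label{eq:hexagon}
\J^{\crr}(s)=\sqrt3/2.
\end{equation}

Now let \(P\colon X\to\R^2\) be linear with columns \(a,b,c\) and
\(\bL^2(P)\leq1\). The polygon \(P([-1,1]^3)=[-a,a]+[-b,b]+[-c,c]\) lies in the
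unit disc, has at most six vertices, and has area
\[
4\big(\abs{\det(a,b)}+\abs{\det(b,c)}+\abs{\det(c,a)}\big).
\]
On the other hand,
\[
\det(PG)=\det(a-b,b-c)=\det(a,b)+\det(b,c)+\det(c,a).
\]
Hence \(\abs{\det(PG)}\leq3\sqrt3/8\). If \(a,b,c\) have length \(1/2\) and sum
zero, then every vector \(\pm a\pm b\pm c\) has length \(0\) or \(1\), so
\(\bL^2(P)=1\), and equality holds. Therefore \(\J^\sigma_X(G)=3\sqrt3/8\), and
the ratio in \eqref{eq:flat} is \(3/4\).

(2) If \(B_\sigma\) is a parallelotope, apply Theorem~\ref{thm:main} with
\(\lambda=1\). Suppose it is not. Nachbin \cite{Nachbin} proved that if every
family of pairwise intersecting closed balls in a finite-dimensional real
normed space has a common point, then the unit ball is a parallelotope. By this
theorem and compactness, there are finitely many balls \(w_j+r_jB_\sigma\) with
no common point such that
\[
\sigma(w_j-w_k)\leq r_j+r_k\qquad\text{for all } j,k.
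\]
Necessarily \(r_j>0\). Following Nachbin's idea, we turn these balls into an
extension problem. Let \(X=\R^n\times\R\) carry the norm whose unit ball is the
convex hull of \(B_\sigma\times\{0\}\) and the points \(\pm(w_j,1)/r_j\), and
let \(G(p)=(p,0)\).

We claim that \(\norm{G\,\cdot\,}_X=\sigma\). A point \((p,0)\) of the unit
ball has the form \(p=w+\sum t_jw_j\), where \(\sum t_j=0\) and
\(\sigma(w)+\sum r_j\abs{t_j}\leq1\). Put \(\tau=\sum t_j^+=\sum t_j^-\). If
\(\tau>0\), then
\[
\sigma\Big(\sum_jt_jw_j\Big)
=\frac1\tau\,\sigma\Big(\sum_{j,k}t_j^+t_k^-(w_j-w_k)\Big)
\leq\sum_jr_j\abs{t_j}.
\]
So \(\sigma(p)\leq1\), as is also clear when \(\tau=0\). This proves the claim,
and the denominator in \eqref{eq:flat} is \(\J^\sigma(\sigma)=1\).

Suppose the numerator were also \(1\), attained by \(P\). Then \(U=PG\) maps
\(B_\sigma\) into itself and preserves volume, so it is an isometry of
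\(\sigma\). Hence \(U^{-1}P\) is a contraction, and it has the form
\((p,t)\mapsto p-tz\) for some \(z\in\R^n\). This gives
\(\sigma(w_j-z)\leq\norm{(w_j,1)}_X\leq r_j\) for all \(j\), a contradiction.
The ratio in \eqref{eq:flat} is therefore less than \(1\).
\end{proof}

It does not help to assume that \(X\) is the support of \(T\). Indeed, with
\(S\) as in (1), consider the sum of the parallelograms \(x_j+2^{-j}S\), where
the points \(x_j\) are dense in \(\ell_\infty^3\) and lie in distinct planes
parallel to \(S\). This rectifiable current has full support, and
Proposition~\ref{prop:normed} again gives the ratio \(3/4\).

In an \(n\)-dimensional Finsler manifold the test maps are contractions on open
sets, and a standard logarithmic cut-off extends them with little loss.

\begin{proof}[Proof of Proposition~\ref{prop:manifold}]
Let \(\mu=\norm{T}_{\bL^\sigma}\) and \(d=d_\Phi\). By Theorem~\ref{thm:main},
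\(\abs{\theta}\,\mu_S^\sigma\) dominates \(\mu\) and depends neither on \(S\)
nor on the charts. So we may take \(S=M\) and assume that each chart
\((K,\varphi)=(K_i,\varphi_i)\) is the restriction of a smooth local
parametrization, also denoted by \(\varphi\). Since \(\Phi\) is continuous,
\(\md_p\varphi=\Phi\circ D_p\varphi\), and
\[
\frac{d(\varphi(q),\varphi(q'))}{\md_p\varphi(q-q')}\to1
\qquad\text{as } q,q'\to p,\ q\neq q'.
\]
Let \(p\in K\) be a Lebesgue point of \(\theta_i\one_K\) at which \(m_\mu\)
exists. Let \(x=\varphi(p)\) and \(F\prec\md_p\varphi\). On a small open ball
\(B(x,R)\), the map \(u(y)=F(\varphi^{-1}(y)-p)\) then has
\(\ell:=\bL^\sigma(u)<1\). Choose \(\varepsilon>0\) with
\((1+\varepsilon)\ell\leq1\), and put
\[
\chi(t)=\min\{1,\varepsilon\log^+(R/t)\},\qquad \chi(0)=1.
\]
Then \(0\leq a(\chi(a)-\chi(b))\leq\varepsilon(b-a)\) for \(0\leq a\leq b\).
Define \(\pi(y)=\chi(d(x,y))\,u(y)\) on \(B(x,R)\), and \(\pi=0\) elsewhere. If
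\(a=d(x,y)\leq b=d(x,z)\) and \(a<R\), then
\[
\pi(y)-\pi(z)=(\chi(a)-\chi(b))\,u(y)+\chi(b)\,(u(y)-u(z)),
\]
where the last term is omitted if \(b\geq R\). As \(\sigma(u(y))\leq\ell a\),
we get \(\bL^\sigma(\pi)\leq(1+\varepsilon)\ell\leq1\).

Since \(\pi=u\) near \(x\), \eqref{eq:rep} and \eqref{eq:ambient} give
\[
\abs{\det F}\,\Big\lvert\int_{K\cap B(p,r)}\theta_i\,d\Leb^n\Big\rvert
\leq\mu\big(\varphi(K\cap B(p,r))\big)
\]
for small \(r\). Hence \(\abs{\det F}\,\abs{\theta_i(p)}\leq m_\mu(p)\). By
\eqref{eq:rational} and \eqref{eq:lebesgue},
\(\abs{\theta}\,\mu_S^\sigma\leq\mu\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconvex}]
The density in question is
\[
\phi(v\wedge w)=\J^{\crr}\big(p\mapsto\norm{p_1v+p_2w}_X\big).
\]
Put \(v_1=e_2-e_3\), \(v_2=e_3-e_1\) and \(v_3=e_1-e_2\). Then
\[
2\,v_3\wedge v_1=e_1\wedge v_1+e_2\wedge v_2+e_3\wedge v_3.
\]
By \eqref{eq:hexagon}, \(\phi(v_3\wedge v_1)=\sqrt3/2\). Each pair
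\((e_j,v_j)\) induces the supremum norm on \(\R^2\), whose unit ball has area
\(4\), so \(\phi(e_j\wedge v_j)=2/4\). If \(\phi\) extended to a norm, the
triangle inequality would give \(\sqrt3\leq3/2\), which is false.

For the second assertion, let \(\Delta\) be the triangle with vertices
\(e_1,e_2,e_3\). Its \(\phi\)-area is \(\sqrt3/4\). The cone over
\(\partial\Delta\) with apex \((\frac12,\frac12,\frac12)\) has three faces,
with area vectors \(\pm\frac14\,e_j\wedge v_j\), so its \(\phi\)-area is
\(3/8\). Subdivide \(\Delta\) into \(k^2\) homothetic copies with ratios
\(\pm1/k\), and replace each by the corresponding copy of the cone. The result
is an embedded polyhedral disc \(S_k\) of \(\phi\)-area \(3/8\). It is a graph
over \(\Delta\) in the direction \((1,1,1)\), and the graph maps are uniformly
Lipschitz and converge uniformly to the inclusion. Hence
\(\bb{S_k}(f,\pi)\to\bb{\Delta}(f,\pi)\) for all \((f,\pi)\), by the continuity
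and mass axioms for the metric current \(\bb{\Delta}\).

Suppose a seminorm \(\bL\) as in the statement exists. The measures
\(\norm{\bb{S_k}}_{\bL}\) have total mass \(3/8\) and are supported in a fixed
compact set, so a subsequence converges weakly to a measure \(\mu\) of total
mass \(3/8\). Passing to the limit in \eqref{eq:axiom} gives
\(\norm{\bb{\Delta}}_{\bL}\leq\mu\). Thus \(\sqrt3/4\leq3/8\), a contradiction.
\end{proof}

\end{document}
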